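\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}

\begin{document}

\title[An elementary proof of regularity for the MEMS problem]{An elementary proof of the regularity of stable solutions to the MEMS problem up to dimension 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stable solutions of $-\Delta u=f(u)$, where $f:[0,1)\to[0,+\infty)$ is nondecreasing and has an unbounded primitive $F$. Bruera and Cabr\'e proved that, for $n\leq 6$ and under a Crandall--Rabinowitz condition, $F(u)$ is bounded in the interior by a multiple of $\|u\|_{L^1}^2$.

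We give a short proof of their theorem, with the same hypotheses and the same dependence of the constant. Testing stability with the square root of $f(u)$ bounds the potential $\int f(u)|x-y|^{1-n}\,dx$, and this one quantity controls both $\nabla u$ and $F(u)$. No Sobolev inequality, $L^p$ elliptic theory, interpolation, or iteration is used. The method also gives their global estimate for the Dirichlet problem, in every bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting and known results}
Let $\Omega\subset\R^n$ be open, and let $u:\Omega\to[0,1)$ be a $C^2$ solution of
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\Omega .
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{hyp}
f\in C^2([0,1)),\qquad f\geq0,\qquad f'\geq 0,\qquad F(t):=\int_0^t f\to+\infty\ \text{ as }t\uparrow1 .
\end{equation}
The standard example, $f(t)=(1-t)^{-2}$, comes from microelectromechanical systems (MEMS). There $u$ is the displacement of a membrane, and the value $1$ corresponds to contact with a plate; see \cite{EGG}. The solution is called \emph{stable} when
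\begin{equation}\label{stab}
\int_\Omega f'(u)\xi^2\,dx\leq\int_\Omega|\nabla\xi|^2\,dx
\end{equation}
for every $\xi\in C_c^\infty(\Omega)$. By density, \eqref{stab} then holds for every $\xi\in W^{1,2}(\Omega)$ with compact support. The regularity problem asks for an a priori bound that keeps stable solutions away from~$1$.

For nonnegative nonlinearities defined on the whole line, Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} proved a universal H\"older estimate when $n\leq9$. Such an estimate does not prevent $u$ from approaching $1$. With zero boundary values, bounds away from $1$ were obtained by Mignot and Puel \cite{MP} for negative powers of $1-t$, and by Castorina, Esposito, and Sciunzi \cite{CES} and Luo, Ye, and Zhou \cite{LYZ} for wider classes of $f$.

In 2025, Bruera and Cabr\'e \cite{BC} proved interior and global bounds for $n\leq 6$ when $f^{-\theta}$ is concave near $1$ for some $\theta>0$. This is a condition of the type introduced by Crandall and Rabinowitz \cite{CR}. It says that $ff''\geq(1+\theta)(f')^2$ near $1$, and so it provides a constant $K\geq0$ with
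\begin{equation}\label{CR}
ff''\geq(1+\theta)(f')^2-K\quad\text{in }[0,1).
\end{equation}

Since then, Peng and Villegas \cite{PV} have removed this condition for radial solutions. Figalli and Franceschini \cite{FF} have developed a partial regularity theory for convex $f$, which includes a universal $C^{1,1}$ estimate in the plane. Zhang, Zhong, Wang, and Chen have extended the results of \cite{BC} to the fractional Laplacian \cite{Z1} and to the $p$-Laplacian \cite{Z2}. Their interior estimates rest, as in \cite{BC}, on higher integrability of $f(u)$, and their constants depend on~$f$.

The purpose of this note is to give a simpler proof of the two theorems of \cite{BC}.

\subsection{An explicit singular solution}
For $n\geq2$, the cone $u=1-|x|$ is a weak solution of \eqref{eq} in $B_1$ with $f(t)=(n-1)/(1-t)$. Since $f'(u)=(n-1)|x|^{-2}$, Hardy's inequality shows that it is stable exactly when $n-1\leq (n-2)^2/4$, that is, when $n\geq7$. Thus dimension $6$ is optimal, as observed in \cite{BC}.

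The cone also indicates which quantity to estimate. It is Lipschitz, but the integral $\int_{B_1} f(u)|x|^{1-n}\,dx$ diverges logarithmically. The divergence is no accident. If $u\geq 1-A|x|$ near the origin, then polar coordinates and \eqref{hyp} force this integral to be infinite. On the other hand, $|x|^{1-n}$ is the size of the gradient of the fundamental solution. Hence a bound for the integral, uniform in the position of the pole, makes $u$ Lipschitz and then excludes the value~$1$.

\subsection{Main results}
The interior estimate is \cite[Theorem 1.1]{BC}.

\begin{theorem}\label{thm:int}
Let $n\leq6$, and let $f$ satisfy \eqref{hyp} and \eqref{CR} with $\theta>0$ and $K\geq0$. Then every nonnegative stable solution $u\in C^2(\overline{B_1})$ of $-\Delta u=f(u)$ in $B_1\subset\R^n$ satisfies
\begin{equation*}
\|u\|_{L^\infty(B_{1/2})}\leq F^{-1}\big(C\|u\|_{L^1(B_1)}^2\big)<1,
\end{equation*}
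where $C$ depends only on $n$, $\theta$, and $K$.
\end{theorem}

The global estimate is \cite[Theorem 1.3]{BC}, where $\Omega$ is assumed to be smooth. Our proof needs no regularity of the boundary.

\begin{theorem}\label{thm:glob}
Let $\Omega\subset\R^n$ be a bounded open set, and let $f$ be convex and satisfy \eqref{hyp}. Suppose that either
\begin{enumerate}
\item[(i)] $n\leq2$, or
\item[(ii)] $3\leq n\leq6$ and \eqref{CR} holds for some $\theta>0$ and $K\geq0$.
\end{enumerate}
Then every stable solution $u\in C^0(\overline\Omega)\cap C^2(\Omega)$ of \eqref{eq} with $u=0$ on $\partial\Omega$ satisfies
\[
\|u\|_{L^\infty(\Omega)}\leq C<1,
\]
where $C$ depends only on $n$, $f$, and the diameter of $\Omega$.
\end{theorem}

\subsection{Structure of the proofs}
The following estimate is the only step in the proof of Theorem~\ref{thm:int} that uses stability, condition \eqref{CR}, or the restriction $n\leq 6$.

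\begin{proposition}\label{prop}
Let $2\leq n\leq6$, let $f$ satisfy \eqref{hyp} and \eqref{CR} with $\theta>0$, and let $u\in C^2(\Omega)$ be a stable solution of \eqref{eq}. Let $y\in\R^n$ and write $r=|x-y|$. Then, for every $\Lambda>0$ and every Lipschitz function $\zeta$ with compact support in $\Omega$,
\begin{equation}\label{key}
\int_\Omega f(u)\zeta^2r^{1-n}\,dx\leq C\int_\Omega\Big\{\big(f(u)+\Lambda\big)|\nabla\zeta|^2+\frac K\Lambda|\nabla u|^2\zeta^2\Big\}r^{3-n}\,dx,
\end{equation}
where $C$ depends only on $\theta$.
\end{proposition}

Two proofs of Theorem \ref{thm:int} are given in \cite{BC}. One uses the test function $f(u)^{2+\beta}\zeta$, and the other uses $f(u)r^{(4-n)/2}\zeta$ together with a weighted Hardy inequality. Both conclude through the inequality $-\Delta F(u)\leq f(u)^2$. Their error terms are at least quadratic in $f(u)$. To bound these by $\|u\|_{L^1}$, each proof uses Sobolev's inequality, $W^{2,p}$ estimates, interpolation, and Simon's absorption lemma.

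We take instead, up to a regularization,
\[
\xi=\sqrt{f(u)}\;r^{(3-n)/2}\,\zeta .
\]
This choice still reaches dimension $6$. The error from the cut-off is now \emph{linear} in $f(u)=-\Delta u$, so integration by parts bounds it by $\|u\|_{L^1}$, and the tools just listed are no longer needed. Moreover, the left-hand side of \eqref{key} is exactly the integral suggested by the cone, so we need no differential inequality for $F(u)$.

The closest earlier argument is the second proof in \cite{BC}. From it we take the idea of estimating $F(u)$ and that of combining \eqref{CR} with a radial weight and Hardy's inequality. Powers of $f(u)$ as test functions go back to \cite{CR}, and powers of $r$ were used by Cabr\'e and Capella \cite{CC} and in \cite{CFRS}. Excluding contact by comparing a modulus of continuity of $u$ with an integral bound for $f(u)$ is classical for power nonlinearities; see \cite{EGG}. For radial solutions of the fractional problem, \cite[Theorem 1.3]{Z1} bounds $F(u)$ through a weighted integral of $f(u)$, which is estimated there by testing stability with the radial derivative.

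We end the introduction with the form of the stability inequality that leads to \eqref{key}.

\begin{lemma}\label{lem}
Let $f$ satisfy \eqref{hyp} and \eqref{CR}, and let $u\in C^2(\Omega)$ be a stable solution of \eqref{eq}. Given $\Lambda>0$, set $s=(f(u)^2+\Lambda^2)^{1/4}$. Then, for every $\eta\in W^{1,2}(\Omega)$ with compact support,
\begin{equation}\label{basic}
4(1+\theta)\int_\Omega|\eta\nabla s|^2\,dx\leq\int_\Omega|\eta\nabla s-s\nabla\eta|^2\,dx+\frac K\Lambda\int_\Omega|\nabla u|^2\eta^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
The functions $v=f(u)$ and $w=s^2=\sqrt{v^2+\Lambda^2}$ are of class $C^2$, and $w\nabla w=v\nabla v$. Hence $|\nabla w|\leq|\nabla v|$ and, taking the divergence, $w\Delta w\geq v\Delta v$. By \eqref{eq}, \eqref{CR}, and $f'\geq0$,
\[
w\Delta w\geq f(u)f''(u)|\nabla u|^2-f'(u)v^2\geq(1+\theta)|\nabla w|^2-K|\nabla u|^2-f'(u)w^2 .
\]
Dividing by $w\geq\Lambda$, we get
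\[
4(1+\theta)|\nabla s|^2\leq\Delta(s^2)+f'(u)s^2+\frac K\Lambda|\nabla u|^2 .
\]
Multiply by $\eta^2$ and integrate. The first term on the right gives $-4\int s\eta\,\nabla s\cdot\nabla\eta$. By \eqref{stab} with $\xi=s\eta$, the second gives at most $\int|\eta\nabla s+s\nabla\eta|^2$. These two quantities add up to $\int|\eta\nabla s-s\nabla\eta|^2$.
\end{proof}

\section{Interior estimates through the square root of $f(u)$}

We first insert the radial weight in Lemma \ref{lem}.

\begin{proof}[Proof of Proposition \ref{prop}]
We may take $y=0$. For vector fields we write
\[
\langle X,Y\rangle=\int X\cdot Y\,r^{3-n}\,dx\qquad\text{and}\qquad\|X\|^2=\langle X,X\rangle .
\]
With $s$ as in Lemma \ref{lem}, let $\varphi=s\zeta$, extended by zero, and let $Z=\varphi\,x/r^2$. The left-hand side of \eqref{key} is at most $\int\varphi^2r^{1-n}\,dx=\|Z\|^2$.

On each ray from the origin, $\int_0^\infty\varphi^2\,dr=-2\int_0^\infty r\varphi\,\varphi_r\,dr$. Integrating over all directions gives $\|Z\|^2=-2\langle\nabla\varphi,Z\rangle$. This identity implies Hardy's inequality $\|Z\|\leq2\|\nabla\varphi\|$, and then
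\begin{equation}\label{dim}
\Big\|\nabla\varphi+\frac{n-3}2Z\Big\|^2=\|\nabla\varphi\|^2+\frac{(n-3)(n-5)}4\|Z\|^2\leq4\|\nabla\varphi\|^2,
\end{equation}
because $(n-3)(n-5)\leq3$ for $2\leq n\leq6$.

Now take $\eta=\zeta r^{(3-n)/2}$. It belongs to $W^{1,2}$, since $n\geq2$ and $r^{1-n}$ is locally integrable. We have
\[
\eta\nabla s=r^{\frac{3-n}2}(\nabla\varphi-s\nabla\zeta),\qquad
\eta\nabla s-s\nabla\eta=r^{\frac{3-n}2}\Big(\nabla\varphi+\frac{n-3}2Z-2s\nabla\zeta\Big).
\]
Taking square roots in \eqref{basic}, and using the triangle inequality and \eqref{dim}, we find
\[
2\sqrt{1+\theta}\,\big(\|\nabla\varphi\|-\|s\nabla\zeta\|\big)\leq2\|\nabla\varphi\|+2\|s\nabla\zeta\|+\sqrt{K/\Lambda}\,\|\zeta\nabla u\| .
\]
Since $\theta>0$, it follows that
\[
\|Z\|\leq2\|\nabla\varphi\|\leq C\big(\|s\nabla\zeta\|+\sqrt{K/\Lambda}\,\|\zeta\nabla u\|\big).
\]
Squaring and using $s^2\leq f(u)+\Lambda$ gives \eqref{key}.
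\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
A stable solution in $(-1,1)$, viewed as a function of two variables, is stable in the unit disk by Fubini's theorem. So we may assume $2\leq n\leq6$. We may also assume $m:=\|u\|_{L^1(B_1)}>0$. Below, $C$ depends only on $n$, $\theta$, and $K$.

\smallskip
\emph{Step 1: the potential.} Let $B_{4\rho}(y)\subset B_1$, and set $r=|x-y|$ and $N=\sup_{B_{2\rho}(y)}|\nabla u|$. Fix $\zeta\in C_c^\infty(B_1)$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_{1/2}$, and write $\zeta_\rho(x)=\zeta((x-y)/\rho)$. As in \cite[Lemma A.1]{CFRS},
\[
\int_{B_{2\rho}(y)}f(u)\,dx\leq\int f(u)\zeta_{4\rho}\,dx=-\int u\,\Delta\zeta_{4\rho}\,dx\leq C\rho^{-2}m .
\]
We apply \eqref{key} with $\Lambda=m+N$ and with the cut-off $\zeta_{2\rho}$, whose gradient vanishes unless $\rho\leq r\leq2\rho$. Since $\rho\leq1$, this gives
\begin{equation}\label{pot}
\int_{B_\rho(y)}f(u)r^{1-n}\,dx\leq C\Big(\rho^{-n-1}m+\rho\Lambda+\rho^3\frac{N^2}\Lambda\Big)\leq C\big(\rho^{-n-1}m+\rho N\big).
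\end{equation}

\emph{Step 2: the gradient.} Let $\Gamma$ be the fundamental solution of $-\Delta$. In the sense of distributions,
\[
-\Delta\big(\zeta_\rho\,\partial_i\Gamma(\cdot-y)\big)=\partial_i\delta_y+\psi,
\]
where $\psi\in C_c^\infty(B_\rho(y))$ and $|\psi|\leq C\rho^{-n-1}$. Pairing this identity with $u$ and using \eqref{pot}, we obtain
\begin{equation}\label{grad}
|\nabla u(y)|\leq C\rho^{-n-1}m+C\int_{B_\rho(y)}f(u)r^{1-n}\,dx\leq C\big(\rho^{-n-1}m+\rho N\big).
\end{equation}
We absorb the last term with the usual interior norm (compare \cite[Chapter 6]{GT}). Let $d(x)=1-|x|$ and $S=\sup_{B_1}d^{\,n+1}|\nabla u|<\infty$. For $y\in B_1$, take $\rho=\varepsilon d(y)$ with $0<\varepsilon\leq1/4$. Then $d\geq d(y)/2$ in $B_{2\rho}(y)$, so $d(y)^{n+1}N\leq2^{n+1}S$. Thus \eqref{grad} gives
\[
S\leq C\varepsilon^{-n-1}m+C\varepsilon S .
\]
Choosing $\varepsilon$ small, we get $S\leq Cm$. In particular, $|\nabla u|\leq Cm$ in $B_{3/4}$. The mean of $u$ over $B_{3/4}$ is at most $Cm$, so also $u\leq Cm$ in $B_{3/4}$.

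\smallskip
\emph{Step 3: the primitive.} Let $y\in B_{1/2}$. By Step 2, and by \eqref{pot} with $\rho=1/8$, there is a number $A=Cm$ such that
\[
|\nabla u|\leq A\ \text{ in }B_{1/8}(y),\qquad u(y)\leq\frac A8,\qquad\int_{B_{1/8}(y)}f(u)r^{1-n}\,dx\leq A .
\]
Set $R=u(y)/A\leq1/8$. In $B_R(y)$ we have $u\geq u(y)-Ar\geq0$. Since $f$ is nondecreasing,
\[
A\geq\int_{B_R(y)}f(u)r^{1-n}\,dx\geq|\Sph|\int_0^Rf\big(u(y)-Ar\big)\,dr=|\Sph|\,\frac{F(u(y))}A .
\]
Hence $F(u(y))\leq Cm^2$. This proves the theorem, because $F$ is strictly increasing where it is positive and tends to $+\infty$ at $1$.
\end{proof}

\begin{remark}
For $n\geq2$, the constant $4$ on the right of \eqref{dim} can be replaced by $\max\{1,(n-4)^2\}$. The proof therefore works whenever \eqref{CR} holds with $1+\theta>1/4$ and $n<4+2\sqrt{1+\theta}$, after adding variables if $n\leq2$. The same range of dimensions appears in \cite[Remark 1.2]{BC}. That remark also allows $0<1+\theta\leq1/4$, a case outside Theorem \ref{thm:int} which our test function does not reach.
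\end{remark}

\section{Estimates up to the boundary}

When $u$ vanishes on the boundary, a function of $u$ can serve as the cut-off in Proposition~\ref{prop}. The last step of the interior proof is then carried out for spherical means.

\begin{proof}[Proof of Theorem \ref{thm:glob}]
Here $C$ depends only on $n$, $f$, and $D=\operatorname{diam}\Omega$. Set
\[
v=f(u),\qquad z=(u-1/4)_+,\qquad\zeta=\min\{4z,1\}.
\]
Since $\max_{\overline\Omega}u<1$, both $v$ and $f'(u)$ are bounded. The functions $z$ and $\zeta$ are Lipschitz with compact support in $\Omega$, and $\zeta=1$ where $u\geq1/2$. Therefore, almost everywhere,
\begin{equation}\label{cut}
v\leq v\zeta^2+C\qquad\text{and}\qquad(1+v)^2|\nabla\zeta|^2+|\nabla u|^2\zeta^2\leq C|\nabla z|^2 .
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{nedev}
\int_\Omega v\,dx+\int_\Omega f'(u)v\,dx\leq C .
\end{equation}
This bound is due to Nedev \cite{N} for regular nonlinearities and to Ye and Zhou \cite{YZ} for singular ones; here is a short derivation. Taking $\xi=v\zeta$ in \eqref{stab}, integrating by parts, and using \eqref{cut}, we get
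\[
\int_\Omega f(u)f''(u)|\nabla u|^2\zeta^2\,dx\leq\int_\Omega v^2|\nabla\zeta|^2\,dx\leq C\int_\Omega|\nabla z|^2\,dx=C\int_\Omega vz\,dx\leq C\int_\Omega v\,dx .
\]
Fix $a\in[1/2,1)$ with $f(a)\geq1$. Testing \eqref{eq} with $(f'(u)-f'(a))_+$ now gives
\[
\int_\Omega v\,\big(f'(u)-f'(a)\big)_+\,dx\leq\int_{\{u>a\}}f''(u)|\nabla u|^2\,dx\leq C\int_\Omega v\,dx .
\]
Thus $\int_\Omega f'(u)v\leq C_1\int_\Omega v$, with $C_1>0$ depending only on $f$. Since $f$ is convex and unbounded, $f'(t)\to+\infty$ as $t\uparrow1$. Hence $C_1f\leq\frac12ff'+C$ in $[0,1)$, and \eqref{nedev} follows.

\smallskip
\emph{Step 2.} We show that there is $A\geq1$, depending only on $n$, $f$, and $D$, such that
\begin{equation}\label{gpot}
\int_\Omega v\,r^{1-n}\,dx\leq A\qquad\text{for all }y\in\R^n,\ \text{ where }r=|x-y| .
\end{equation}

\emph{Case (i).} For $n=1$ this is contained in \eqref{nedev}. For $n=2$ we argue as in \cite{BC}. By convexity, $-\Delta v\leq f'(u)v$ in $\Omega$, while $v=f(0)$ on $\partial\Omega$. The maximum principle gives
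\[
v(x)\leq f(0)+\frac1{2\pi}\int_\Omega\log\frac D{|x-x'|}\,f'(u(x'))\,v(x')\,dx' .
\]
By \eqref{nedev} and Minkowski's inequality, $\|v\|_{L^3(\Omega)}\leq C$. Since $\|r^{-1}\|_{L^{3/2}(\Omega)}\leq C$, H\"older's inequality gives \eqref{gpot}.

\emph{Case (ii).} Proposition \ref{prop} with $\Lambda=1$, together with \eqref{cut}, yields
\[
\int_\Omega v\,r^{1-n}\,dx\leq C+C\int_\Omega|\nabla z|^2r^{3-n}\,dx .
\]
Test \eqref{eq} with $zr^{3-n}$, and note that $\Delta r^{3-n}=(3-n)r^{1-n}\leq0$ in the sense of distributions. For every $\delta>0$ we obtain
\[
\int_\Omega|\nabla z|^2r^{3-n}\,dx=\int_\Omega vz\,r^{3-n}\,dx+\frac12\int_\Omega z^2\Delta r^{3-n}\,dx\leq\delta^2\int_\Omega v\,r^{1-n}\,dx+\delta^{3-n}\int_\Omega v\,dx .
\]
Choosing $\delta$ small and using \eqref{nedev}, we get \eqref{gpot}.

\smallskip
\emph{Step 3.} Extend $u$ by zero to $\R^n$, and let $P(y)=\int_\Omega\Gamma(y-x)v(x)\,dx$. The function $P$ is superharmonic in $\R^n$, and $|\nabla P|\leq A$ by \eqref{gpot}. The continuous function $u-P$ is harmonic in $\Omega$. At each point outside $\Omega$ it satisfies the sub-mean value inequality, because $u\geq0$ vanishes at that point and $-P$ is subharmonic. Hence $u-P$ is subharmonic in $\R^n$.

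Fix $y\in\Omega$. It follows that the mean of $u$ over $\partial B_\rho(y)$ is at least $u(y)-A\rho$. By Jensen's inequality and the monotonicity of $f$, the mean of $f(u)$ over this sphere is at least $f(u(y)-A\rho)$, for $0<\rho\leq R:=u(y)/A\leq1$. Since $f(u)=f(0)$ outside $\Omega$, we conclude from \eqref{gpot} that
\[
\frac{F(u(y))}A=\int_0^Rf\big(u(y)-A\rho\big)\,d\rho\leq\frac1{|\Sph|}\int_{B_R(y)}f(u)r^{1-n}\,dx\leq A+f(0).
\]
Therefore $u\leq F^{-1}\big(A^2+Af(0)\big)<1$ in $\Omega$.
\end{proof}

\end{document}
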